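\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
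\newtheorem{remark}[theorem]{Remark}

\title{GAGA without Properness and the Image of Tannaka Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $S$ and $X$ be algebraic stacks of finite type over $\C$. We are
concerned with the problem of deciding when the functor
$$\phi:\Hom_{\C}(S,X)\to\Hom(S^{\an},X^{\an})$$
is an equivalence. Lurie \cite{L} proved that it is when $S$ is a proper
Deligne--Mumford stack and $X$ is \emph{geometric}, meaning quasi-compact
with affine diagonal. He identified maps to $X$ with tensor functors, and
then applied GAGA for coherent sheaves on $S$. The duality has since been
extended to other targets \cite{HR,BHL}, and the comparison to mapping
stacks \cite{HP}. The method still needs GAGA for sheaves on the source.

That input is lost once a single non-isolated point is removed from $S$,
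since $S^{\an}$ then has infinite discrete closed subsets. Vector bundles
behave better. By the extension theorem of Siu \cite{Siu} and
Frisch--Guenot \cite{FG}, they remain algebraic when a subset of
codimension at least three is removed from a normal proper variety. This
settles the case $X=B\GL_n$. A geometric stack need not have enough vector
bundles, but we will show that the conclusion holds anyway.

\begin{theorem}\label{gaga}
Let $\overline S$ be a proper Deligne--Mumford stack over $\C$, and let
$Z\subseteq\overline S$ be a closed subset of codimension at least three
along which $\overline S$ is normal. Put $S=\overline S-Z$. Then $\phi$ is
an equivalence for every geometric stack $X$ of finite type over $\C$. If
$S$ is normal, it is an equivalence for every $X$ of finite type with
quasi-affine diagonal.
\end{theorem}

Lurie's theorem is the case $Z=\emptyset$. The bound on the codimension is
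optimal, and the hypothesis of normality along $Z$ cannot be omitted
(Remark \ref{sharp}).

The tools behind Theorem \ref{gaga} also let us complete the duality
theorem itself. In \cite[Theorem 5.11]{L} the source is a ringed topos which
is local for the \'etale topology, and the tensor functors are tame.
Stefanich \cite{St} removed tameness when the source is a stack. Theorem
\ref{main} below allows every ringed topos and every tensor functor. It also
turns the embedding $X\mapsto\QC_X$ into an equivalence onto an
intrinsically described class of tensor categories, which answers the
question raised in \cite[Remark 5.12]{L}. The description is valid over
$\mathbf Z$. In characteristic zero it takes the following form, with
terminology explained in \S\S2--3.

\begin{theorem}\label{zero}
A $\Q$-linear tensor category is equivalent to $\QC_X$ for a geometric stack
$X$ if and only if it is finitary and has a finitely presented object $E$
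and an epimorphism $\pi:E\to\one$ such that:
\begin{enumerate}
\item[(a)] $E$ is the target of a nuclear epimorphism;
\item[(b)] $\Lambda^nE=0$ for some $n$;
\item[(c)] the objects $E^{\otimes d}$, $d\ge0$, are generators;
\item[(d)] for every epimorphism $M\to\one$, some $\pi^{\otimes m}$ factors
through $M$.
\end{enumerate}
\end{theorem}

The model for such statements is Deligne's characterization of Tannakian
categories \cite{D1}; see \cite{Co} for positive characteristic. Sch\"appi
\cite{S1,S2} extended it to fpqc stacks with enough vector bundles, and we
follow their plan of constructing a faithfully flat algebra. Sch\"appi's
theorems do not provide a smooth atlas. As noted in \cite{S2}, they also
exclude some geometric stacks, such as the gerbe of
\cite[Example 3.12]{EHKV}. Our substitute for a vector bundle is a map of
sheaves which locally factors through one. Every geometric stack has enough
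of these.

\section{Notation}

A \emph{tensor category} $\calC$ is a Grothendieck abelian category with a
symmetric monoidal structure which preserves colimits in each variable. A
\emph{tensor functor} is a symmetric monoidal functor which preserves
colimits. They form a groupoid $\Hom_\otimes(\calC,\calD)$; no tameness is
imposed. We call $\calC$ \emph{finitary} if every object is a filtered
colimit of finitely presented objects, and the latter include $\one$ and
are closed under $\otimes$.

We write $[M,L]$ for the internal Hom, $M^\vee=[M,\one]$, and
$\Gamma(M)=\Hom(\one,M)$. Elements of $\Gamma(M)$ are \emph{sections}. The
coinvariants and invariants of $\Sigma_n$ on $M^{\otimes n}$ are $\Sym^nM$
and $\TS^nM$. There is a natural pairing
$\TS^nM\otimes\Sym^n(M^\vee)\to\one$. For a quasi-coherent sheaf we also
use the divided powers $\Div^nM$. These commute with base change, preserve
epimorphisms, and map to $\TS^nM$, isomorphically if $M$ is free. Formulas
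written with elements stand for identities between morphisms out of tensor
products.

Algebras are commutative. For an algebra $B$ we put $M_B=B\otimes M$. A
$B$-module is \emph{globally generated} if it is a quotient of a sum of
copies of $B$. A morphism is \emph{pure} if its tensor product with every
object is a monomorphism, and an algebra is pure if its unit is. We use the
following universal property \cite[Proposition 5.3.1]{Br}:
\begin{itemize}
\item[$(\ast)$] tensor functors $\Mod_B(\calC)\to\calD$ correspond to
tensor functors $F:\calC\to\calD$ equipped with an algebra map $FB\to\one$.
\end{itemize}
In particular, for a ring $R$, tensor functors $\Mod_R\to\calD$ correspond
to ring maps $R\to\Gamma(\one)$.

An algebra $B$ in a finitary category is \emph{affine} if it is a projective
generator of $\Mod_B(\calC)$. Then $\Gamma$ is a tensor equivalence
$\Mod_B(\calC)\simeq\Mod_{\Gamma(B)}$, and every $B$-algebra is affine.
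Suppose that $X$ is the fpqc quotient of a flat groupoid of affine schemes,
for example a geometric stack. Then an algebra $B\in\QC_X$ is affine if and
only if $\Spec_XB$ is an affine scheme. Indeed, if $B$ is affine, a flat
cover of $\Spec_XB$ by an affine scheme is also a flat cover of
$\Spec\Gamma(B)$, with the same \v Cech nerve.

We need two theorems of Rydh on quasi-compact, quasi-separated algebraic
stacks. First, $\QC_X$ is finitary for such a stack, and its finitely
presented objects are the sheaves of finite presentation
\cite[Corollary B]{R2}. Second, if an inverse system of such stacks has
affine transition maps and its limit is an affine scheme, then all
sufficiently late terms are affine schemes \cite[Theorem C]{R1}.

\section{Nuclear Morphisms}

The next definition is a local version of the nuclear morphisms of
\cite{HiR}. Sequences of such morphisms play a similar role in \cite{CS}.

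\begin{definition}
A morphism $f:M'\to M$ in a tensor category is \emph{nuclear} if there are
an epimorphism $\pi:P\to\one$ and morphisms $c:P\to M\otimes W$ and
$e:W\otimes M'\to\one$ such that
$$(M\otimes e)\circ(c\otimes M')=\pi\otimes f.$$
\end{definition}

One may always take $W=M'^\vee$. In a finitary category one may instead take
$P$ and $W$ finitely presented. Nuclear morphisms are preserved by finite
sums, tensor products, composition with arbitrary morphisms, and tensor
functors. A nuclear map of modules on a ringed topos locally factors through
a finite free module: locally $\pi$ has a section, and its image under $c$
is a finite sum of pure tensors.

\begin{lemma}\label{enough}
On a geometric stack $X$, every finitely presented sheaf $M$ receives a
nuclear epimorphism from a finitely presented sheaf.
\end{lemma}

\begin{proof}
Choose a smooth surjection $p:U\to X$ with $U$ affine, and a surjection
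$\calO_U^n\to p^*M$. The morphism $p$ is affine, so
$M\times_{p_*p^*M}p_*\calO_U^n\to M$ is surjective. Some finitely presented
$M'$ mapping to this fiber product already surjects onto $M$; call the
surjection $f$. By adjunction, $p^*f$ factors through $\calO_U^n$. Since
$p^*$ commutes with $[M',-]$, the section $f$ of $[M',M]$ lies in the image
of $M\otimes M'^\vee$. Take $P=(M\otimes M'^\vee)\times_{[M',M]}\one$.
\end{proof}

Let $\calC$ be finitary. A \emph{tower} on $M$ is a sequence
$\cdots\to M_1\to M_0=M$ of nuclear epimorphisms between finitely presented
objects. To a tower we attach
$$Q=\colim M_i^\vee,\qquad A_i=\Sym(M_i^\vee),\qquad A=\Sym Q=\colim A_i.$$

\begin{lemma}\label{tower}
\begin{enumerate}
\item If $f:M'\to M$ is nuclear and $L'\subseteq L$, then the kernel of
$M'\otimes L'\to M'\otimes L$ maps to zero in $M\otimes L'$.
\item For any tower and any $L$, the map $Q\otimes L\to\colim[M_i,L]$ is an
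isomorphism. In particular $Q$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the kernel in (1). The map $W\otimes K\to L'$ induced by $e$
vanishes, because its composite with $L'\subseteq L$ does. So
$\pi\otimes f$ vanishes on $P\otimes K$, which surjects onto $K$.

For (2), write $\theta_M:M^\vee\otimes L\to[M,L]$ for the natural map. If
$f:M'\to M$ is nuclear, then $c$ induces
$\delta:P\otimes[M,L]\to M'^\vee\otimes L$, with
$$\delta\circ(P\otimes\theta_M)=\pi\otimes f^\vee\otimes L,\qquad
\theta_{M'}\circ\delta=\pi\otimes[f,L].$$
Hence $f$ induces zero on the kernels and cokernels of the maps $\theta$.
Now pass to the colimit.
\end{proof}

By (2), the identity of $M$ defines a \emph{generic section}
$t\in\Gamma(M\otimes Q)\subseteq\Gamma(M_A)$. For large $i$ it comes from a
section of $M\otimes M_i^\vee$ whose associated morphism $M_i\to M$ is the
transition map. In the same way each $M_i$ has a generic section over $A$,
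and pairing with it gives the canonical map $M_i^\vee\to A$. To adjoin
several generic sections at once, we use the direct sum of several towers.

\section{The Duality Theorem}

Consider the following conditions on a finitary tensor category $\calC$.
\begin{itemize}
\item[(R)] (Rigidity.) Every finitely presented object receives a nuclear
epimorphism from a finitely presented object.
\item[(P)] (Pigeonhole principle.) For every finitely presented $M$ and
every $n\ge1$, there is an $m\ge n$ such that $M^{\otimes m}$ is the sum of
the $\Sigma_m$-translates of the image of $\TS^nM\otimes M^{\otimes(m-n)}$.
\item[(N)] (Nakayama's lemma.) Let $J$ be an ideal of an algebra $B$, and
let $L$ be a quotient module of $M_B$ with $M$ finitely presented. If
$JL=L$, then $J+\Ann L=B$.
\item[(G)] (Finite generation.) There are a nuclear epimorphism $E'\to E$ of
finitely presented objects and an epimorphism $\pi:E\to\one$ with two
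properties. The images of the maps $\TS^dE'\to\TS^dE$, $d\geq0$, generate
$\calC$. For every epimorphism $M\to\one$ there are $m,n\ge1$ and a morphism
$\TS^mE\to\Sym^nM$ compatible with the induced maps to $\one$.
\end{itemize}

For a ringed topos $(S,\calO_S)$ we define $\Hom(S,X)$ as in \cite[\S4]{L}:
stackify $V\mapsto X(\calO_S(V))$ and take global sections.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every ringed topos $(S,\calO_S)$ and every geometric stack $X$,
pullback gives an equivalence
$$T:\Hom(S,X)\to\Hom_\otimes(\QC_X,\Mod_{\calO_S}).$$
\item A tensor category is equivalent to $\QC_X$ for some geometric stack
$X$ if and only if it is finitary and satisfies {\rm(R)}, {\rm(P)},
{\rm(N)} and {\rm(G)}.
\end{enumerate}
\end{theorem}

Applied to a point ringed by $R$, part (1) computes $X(R)$. By smooth
descent, $X\mapsto\QC_X$ is therefore an anti-equivalence from the
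$(2,1)$-category of geometric stacks to that of the tensor categories
described in (2).

\begin{remark}\label{easy}
For geometric $X$, the category $\QC_X$ satisfies (R) by Lemma
\ref{enough}. Conditions (P) and (N) can be checked on an affine atlas.
There (N) is the usual Nakayama lemma, and (P) holds because a long word in
finitely many generators repeats some letter $n$ times.
\end{remark}

We prove Theorem \ref{main} in \S\S5--8.

\section{Interlude}

Throughout this section $\calC$ is finitary and satisfies (R), (P) and (N).
A \emph{standard cover} is a pure algebra of the form $\prod_rA[1/g_r]$,
where $A$ is attached to a tower and the $g_r$ are finitely many sections of
$A$. A tensor product of two standard covers is a standard cover.

The \emph{content} $\cont(s)\subseteq\one$ of $s\in\Gamma(L)$ is the image
of the map $L^\vee\to\one$ given by evaluation at $s$. It annihilates the
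kernel of $s\otimes M$ for every $M$. Thus $(s_r):\one\to\bigoplus_rL$ is
pure whenever $\sum_r\cont(s_r)=\one$. If $D\subseteq\one$ is an ideal and
$s\equiv s'$ modulo $DL$, then $\cont(s)+D=\cont(s')+D$. Condition (P)
supplies a version of Gauss's lemma.

\begin{lemma}\label{gauss}
Let $\mu:M^1\otimes\cdots\otimes M^k\to\one$ have image $D$, with each $M^a$
finitely presented. Let $A$ be obtained by adjoining generic sections $t^a$
of the $M^a$, and possibly others. Then for all large $i$ the section
$h=\mu(t^1,\dots,t^k)$ is defined in $A_i$, and the content of each power
$h^n\in\Gamma(A_i)$ contains a power of $D$.
\end{lemma}

\begin{proof}
For large $i$, the section $h$ comes from $\bigotimes_a(M^a_i)^\vee$, and
the multilinear form it defines is the pullback of $\mu$ to
$\bigotimes_aM_i^a$. This form also has image $D$, so we drop the index $i$
from the $M^a_i$.

Let $I_j(n)$ be the invariants of $(\Sigma_n)^j$ in
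$\bigotimes_{a\le j}(M^a)^{\otimes n}$. Let $D_j(n)$ be the image under
$\mu^{\otimes n}$ of $I_j(n)\otimes\bigotimes_{a>j}(M^a)^{\otimes n}$. Then
$D_0(n)=D^n$. The object $I_k(n)$ pairs with the summand
$\bigotimes_a\Sym^n((M^a)^\vee)$ of $A_i$, which gives
$D_k(n)\subseteq\cont(h^n)$. It suffices to find, for each $j<k$ and each
$n$, an $m$ with $D_j(m)\subseteq D_{j+1}(n)$.

Choose $m$ by applying (P) to $M^{j+1}$ and $n$. The form $\mu^{\otimes m}$
is invariant under simultaneous permutation of the $m$ positions, so
$D_j(m)$ is the image of
$$I_j(m)\otimes\TS^n(M^{j+1})\otimes(M^{j+1})^{\otimes(m-n)}\otimes
\bigotimes_{a>j+1}(M^a)^{\otimes m}.$$
Apply $\mu$ first in the last $m-n$ positions. This does not involve the
factor $\TS^n(M^{j+1})$, and it commutes with $(\Sigma_n)^j$. It therefore
factors through
$I_j(n)\otimes\TS^n(M^{j+1})\otimes\bigotimes_{a>j+1}(M^a)^{\otimes n}$.
The first two factors map to $I_{j+1}(n)$, as required.
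\end{proof}

\begin{lemma}\label{covers}
Every epimorphism $\pi:P\to\one$ splits over some standard cover. Every
finitely presented $M$ becomes globally generated over some standard cover.
\end{lemma}

\begin{proof}
To see that $\prod_rA[1/g_r]$ is pure, it suffices to show that
\begin{equation}\label{purity}
\sum_r\cont(g_r^l)=\one\quad\text{in $A_i$, for each $l\ge1$ and all large $i$.}
\end{equation}
Indeed, its unit is a filtered colimit of the maps
$(g_r^l):\one\to\bigoplus_rA_i$. For the first assertion we may suppose $P$
finitely presented. Adjoin a generic section $t$ of $P$ and invert $\pi(t)$.
Lemma \ref{gauss} gives \eqref{purity}.

For the second, choose a nuclear epimorphism $f:M'\to M$ and a pairing
$e:W\otimes M'\to\one$ as in the definition, with $M'$ and $W$ finitely
presented. Let $\mu_r:M'^{\otimes r}\otimes W^{\otimes r}\to\one$ be the
$r\times r$ determinant of $e$, and let $D_r$ be its image, so that
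$D_0=\one$. By (P) with $n=2$, the antisymmetrizer vanishes on some
$M'^{\otimes(q+1)}$. Hence $D_{q+1}=0$.

Let $A'$ be obtained by adjoining generic sections $x_1,\dots,x_q$ of $M'$
and $w_1,\dots,w_q$ of $W$. For $0\le r\le q$ put
$$L=M_{A'}/(fx_1,\dots,fx_q),\qquad J=\Ann L,\qquad
\delta_r=\mu_r(x_1,\dots,x_r;w_1,\dots,w_r).$$
Over $B=A'[1/\delta_r]$ we have $M'_B=Bx_1\oplus\cdots\oplus Bx_r\oplus K$,
where $K$ is the common kernel of $w_1,\dots,w_r$. For $y$ in $K$ and $w$
in $W$,
$$\mu_{r+1}(x_1,\dots,x_r,y;w_1,\dots,w_r,w)=\delta_r\,e(w,y).$$
So $e$ carries $W\otimes K$ into $D_{r+1}B$, and nuclearity gives
$f(K)\subseteq D_{r+1}M_B$. It follows that
$L[1/\delta_r]=D_{r+1}L[1/\delta_r]$. The formation of
$J=\ker(A'\to[M,L])$ commutes with localization, since $[M,-]$ preserves
filtered colimits. By (N), there is a $k\ge1$ such that $\delta_r^k$ is a
section of $J+D_{r+1}A'$ for every $r$.

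We can therefore choose finitely presented objects $K_r$, epimorphisms
$\kappa_r:K_r\to\one$, and maps $\theta_r:K_r\to J$ with
$\theta_r\equiv\delta_r^k\kappa_r$ modulo $D_{r+1}A'$. Enlarge $A'$ to $A$
by adjoining generic sections $z_r$ of the $K_r$, and put
$$g_r=\kappa_r(z_r)^{k-1}\theta_r(z_r),\qquad h_r=\kappa_r(z_r)\,\delta_r.$$
Each $g_r$ annihilates $L\otimes_{A'}A$, so $M$ is globally generated over
$\prod_rA[1/g_r]$. For large $i$ we have $g_r\equiv h_r^k$ modulo
$D_{r+1}A_i$. Lemma \ref{gauss}, applied to $\kappa_r\otimes\mu_r$, shows
that $\cont(g_r^l)+D_{r+1}$ contains a power of $D_r$. By descending
induction from $D_{q+1}=0$, the sum of these contents contains a power of
each $D_r$. The case $r=0$ is \eqref{purity}.
\end{proof}

\begin{lemma}\label{flat}
Standard covers are faithfully flat, and some filtered colimit of standard
covers is an affine algebra.
\end{lemma}

\begin{proof}
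Choose a cover as in Lemma \ref{covers} for each isomorphism class of
finitely presented objects, and for each epimorphism from such an object to
$\one$. Let $B$ be the filtered colimit of their finite tensor products.
Then $B$ is pure and generates $\Mod_B(\calC)$. An epimorphism of modules
$L\to B$ splits, because $L\times_B\one\to\one$ splits over $B$. So $B$ is
affine.

Let $C$ be any standard cover. Under $\Mod_B(\calC)\simeq\Mod_{\Gamma(B)}$,
the algebra $C_B$ is a product of localizations of the symmetric algebra on
the flat module $Q_B$. It is therefore flat, so $-\otimes C$ preserves
monomorphisms of $B$-modules. We descend this by the duality argument used
for pure ring maps (compare \cite{Me}).

Let $I$ be an injective cogenerator of $\calC$, and put $L^+=[L,I]$. We make
three observations.
\begin{itemize}
\item If $L'\subseteq L$, then $L^+\to L'^+$ is an epimorphism. For suppose
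given $M\otimes L'\to I$ with $M$ finitely presented, and choose a nuclear
epimorphism $M'\to M$. By Lemma \ref{tower}(1), the map $M'\otimes L'\to I$
extends to $M'\otimes L$.
\item The map $L\to L^{++}$ is pure, since every map $M\otimes L\to I$
extends to $M\otimes L^{++}$ through $L^+\otimes L^{++}$.
\item The object $L^+$ is naturally a retract of the $B$-module $[L,B^+]$.
Indeed, the monomorphism $I\to B\otimes I$ has a retraction, whose adjoint
is a section of $B^+\to I$.
\end{itemize}
Let $L'\subseteq L$. By the first and third observations,
$L'^{++}\to L^{++}$ is a retract of a monomorphism of $B$-modules, so it
remains a monomorphism after tensoring with $C$. By the second,
$L'\otimes C\to L\otimes C$ is a monomorphism. Thus $C$ is flat, and it is
faithfully flat because it is pure.
\end{proof}

\section{The Proof that the Conditions are Sufficient}

Let $\calC$ be finitary and satisfy all four conditions. Lemma \ref{flat}
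gives a faithfully flat affine algebra. Its tensor powers are affine, and
the spectra of their rings of sections form the nerve of a flat groupoid of
affine schemes. Let $U\to X$ be the fpqc quotient of this groupoid. Then $X$
has affine diagonal, and the Barr--Beck theorem identifies $\calC$ with
$\QC_X$. We must find a smooth atlas for $X$.

Take $E'\to E$ and $\pi$ as in (G). On $U$ the map $E'\to E$ factors through
a finite free module, so $\TS^dE'$ and $\Div^dE$ have the same image in
$\TS^dE$.

\begin{lemma}\label{finite}
If $E_B$ is globally generated and $\pi$ splits over $B$, then the algebra
$B$ is affine.
\end{lemma}

\begin{proof}
Each $(\Div^dE)_B$ is globally generated, so $B$ generates $\Mod_B(\calC)$.
It remains to split an epimorphism $b=(b_1,\dots,b_k):B^k\to B$. Apply (G)
to $M=B^k\times_B\one$. If $s\in\Gamma(E_B)$ satisfies $\pi(s)=1$, then the
image of its $m$th divided power in $\Sym_B^n(B^k)$ is a form of degree
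$n\ge1$ over $\Gamma(B)$ whose value at $b$ is $1$. So the $b_j$ generate
the unit ideal of $\Gamma(B)$.
\end{proof}

Choose a standard cover $\prod_rA[1/g_r]$, attached to a tower $(M_i)$,
which satisfies the hypotheses of Lemma \ref{finite}. Since $E$ is finitely
presented, they already hold for $\prod_rA_i[1/g_r]$ when $i$ is large. Thus
the open substacks $Y_r=\{g_r\neq0\}$ of $Y=\Spec_XA_i$ are affine schemes.

Write $f:M_{i+1}\to M_i$ for the transition map. A section $x$ of $M_i$ over
an $X$-scheme determines a point $\iota(x)$ of $Y$. Choose sections
$x_1,\dots,x_n$ which generate $M_{i+1}$ on $Y_r$, and put
$$W_r=\Big\{(y,a)\in Y_r\times\bbA^n:\ \iota f\Big(\sum_j a_jx_j(y)\Big)=y\Big\}.$$
This is the equalizer of two $X$-morphisms to $Y$. It is closed in
$Y_r\times\bbA^n$, hence an affine scheme. We claim that $\coprod_rW_r\to X$
is smooth and surjective.

This may be checked near each point of $U$. There we choose a surjection
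$\beta:\calO^\rho\to M_i$ which is bijective on the fiber at the point. Since
$f$ factors through a free module, $f=\beta\alpha$ for some
$\alpha:M_{i+1}\to\calO^\rho$. By Nakayama's lemma $\alpha$ is surjective
near the point. Let $\Omega_r=(\iota\beta)^{-1}Y_r$, an open subscheme of
affine $\rho$-space over our neighborhood. The formulas
$s=\alpha(\sum a_jx_j(y))$ and $y=\iota\beta(s)$ identify the pullback of
$W_r$ with
$$\Big\{(s,a)\in\Omega_r\times\bbA^n:\ \sum_j a_j\,\alpha x_j(\iota\beta s)=s\Big\}.$$
The $\alpha x_j$ generate $\calO^\rho$. So this is a torsor over $\Omega_r$
under a vector bundle of rank $n-\rho$, and it is smooth.

Finally, any point of the base lifts to some $\Spec_XA[1/g_r]$ after a field
extension. The image of the lift in $Y_r$ is $\iota(t)$, where $t$ is the
value of the generic section of $M_i$. A preimage of $t$ under $\beta$ lies
in $\Omega_r$. This proves surjectivity, so $X$ is a geometric stack.

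\section{The Proof that $T$ is an Equivalence}

Now let $X$ be a geometric stack. If $N=E^\vee$, a section of $\Sym N$
defines a polynomial function on each fiber $E(x)$. The next two lemmas do
the work of the frame bundle in the theory of quotient stacks.

\begin{lemma}\label{coords}
There are a finitely presented sheaf $E$ and finitely many sections $g_r$ of
$\Sym N$, where $N=E^\vee$, such that:
\begin{enumerate}
\item each algebra $(\Sym N)[1/g_r]$ is affine;
\item at each geometric point $x$, some $g_r$ is a nonzero polynomial on
$E(x)$;
\item the images of the maps $\Div^dE\to\TS^dE$ generate $\QC_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Remark \ref{easy}, the results of \S5 apply to $\QC_X$. By Lemma
\ref{flat} and Rydh's second theorem, some standard cover
$C=\prod_rA[1/g_r]$ is affine. The same theorem shows that
$\prod_rA_i[1/g_r]$ is affine for some $i$. Put $E=M_i$, and let $t$ be its
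generic section. Then (1) holds, and (2) holds because $C$ is faithfully
flat.

By (1), for any $M$ the module $M_C$ is generated by the images of sections
$s\in\Gamma(M\otimes\Sym^dN)$. Such an $s$ defines a map $\TS^dE\to M$, and
the image of $s$ in $M_C$ is the value of this map on the $d$th divided
power of $t$. Faithful flatness now gives (3).
\end{proof}

We fix such data, and a nuclear epimorphism $u:E'\to E$ with $E'$ finitely
presented. Pairing with the finitely many homogeneous components of the
$g_r$ gives a map
$$\gamma:\bigoplus_{r,d}\Div^dE'\to\bigoplus_{r,d}\TS^dE'\to
\bigoplus_{r,d}\TS^dE\to\calO_X,$$
which is an epimorphism by (2).

\begin{lemma}\label{affine}
Let $B\in\QC_X$ be an algebra, let $R=\Gamma(B)$, and let
$v_1,\dots,v_n:N\to B$ be morphisms. If the coefficients of the polynomials
$G_r=g_r(\sum a_jv_j)\in R[a_1,\dots,a_n]$ generate the unit ideal of $R$,
then $B$ is affine.
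\end{lemma}

\begin{proof}
The ring $R'=\prod_rR[a_1,\dots,a_n][1/G_r]$ is faithfully flat over $R$.
The algebra $B\otimes_RR'$ receives a map from $\prod_r(\Sym N)[1/g_r]$, so
it is affine. For a $B$-module $L$ we have
$\Gamma(L)\otimes_RR'=\Gamma(L\otimes_RR')$, because $R'$ is a filtered
colimit of finite free modules. Hence $\Gamma$ is exact and faithful on
$B$-modules.
\end{proof}

We can now prove part (1) of Theorem \ref{main}. Tensor functors to
$\Mod_{\calO_V}$ form a stack as $V$ varies in $S$. It suffices to show that
$X(R)\to\Hom_\otimes(\QC_X,\Mod_{\calO_V})$, where $R=\calO_S(V)$, is fully
faithful and locally essentially surjective.

Two points $f,g\in X(R)$ correspond to affine algebras $B$ and $B'$ on $X$,
and $\Spec R\times_X\Spec R=\Spec H$ with $H=\Gamma(B\otimes B')$. By
$(\ast)$, an isomorphism between the two pullback functors amounts to a
tensor functor on $(B\otimes B')$-modules which extends the given functors
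on $B$-modules and $B'$-modules. This is a ring map $H\to R$ which is the
identity on both copies of $R$, that is, an isomorphism $f\simeq g$.

Now let $F:\QC_X\to\Mod_{\calO_V}$ be any tensor functor. The map $Fu$ is
nuclear, so after localizing it factors as $FE'\to\calO_V^n\to FE$. The
resulting sections of $FE$ define maps $v_j:FN\to\calO_V$. The epimorphism
$F\gamma$ factors through a map $\bigoplus_{r,d}\TS^d(\calO_V^n)\to\calO_V$,
which sends the standard basis to the coefficients of the polynomials
$(Fg_r)(\sum a_jv_j)$. After localizing again, these coefficients generate
the unit ideal of $R$.

Let $B$ be the image of $\calO_V$ under the right adjoint of $F$. It is an
algebra with $\Gamma(B)=R$, and the $v_j$ are adjoint to maps $N\to B$. By
Lemma \ref{affine}, $\Spec_XB=\Spec R$. By $(\ast)$, the counit
$FB\to\calO_V$ exhibits $F$ as pullback along this $R$-point of $X$.

\section{The Proof that the Conditions are Necessary}

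We keep the notation of \S7. By Remark \ref{easy}, only (G) remains to be
checked. Let $c:P\to E\otimes W$ witness the nuclearity of $u$. Replacing
$P$ by an object which surjects onto it, we may lift $c$ to $E'\otimes W$.
Choose an epimorphism $\pi_0:P_0\to\calO_X$, with $P_0$ finitely presented,
which factors both through $P$ and through $\gamma$.

We use the power reductivity of $\GL_k$ over $\mathbf Z$ \cite{FK}: given a
surjection of commutative algebras with $\GL_k$-action, each invariant of
the target has a positive power which lifts to an invariant.

\begin{lemma}\label{adequate}
Suppose that $\pi_0$ splits over an algebra $B$. Then for each epimorphism
$M\to\calO_X$ there is an $n\ge1$ such that $(\Sym^nM)_B\to B$ splits.
\end{lemma}

\begin{proof}
Put $Y=\Spec_XB$ and $R=\Gamma(B)$. The conclusion may be checked after a
faithfully flat extension of $R$.

The splitting gives a section $z$ of $E'\otimes W$ on $Y$, whose associated
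endomorphism $\epsilon$ of $E'_Y$ satisfies $u\epsilon=u$. On an affine
atlas write $z=\sum_{j=1}^\rho x_j\otimes w_j$, and put
$\chi(\tau)=\tau\det(\tau-(e(w_j,x_l))_{j,l})$. By the Cayley--Hamilton
theorem, $\chi(\epsilon)=0$. Up to sign, the coefficients of the determinant
are the images of the divided powers of $z$ under the natural maps
$\Div^k(E'\otimes W)\to\Lambda^kE'\otimes\Lambda^kW\to\calO$. So $\chi$ is a
monic polynomial over $R$.

Over a henselization of $R$, the algebra $R[\tau]/(\chi)$ is a product of
local rings. After a faithfully flat \'etale extension of $R$, we may
therefore write $E'_Y=V\oplus V'$, compatibly with $\epsilon$, so that
$\epsilon$ is invertible on $V$ and $1-\epsilon$ is invertible on $V'$. Then
$u(V')=0$. The identity of $V$ locally factors through a finite free module,
so $V$ is a vector bundle. Decomposing $\Spec R$, we may suppose that it has
constant rank $k$; at the end we take a common multiple of the integers $n$.

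Since $u$ factors through $V$, the splitting of $\gamma$ gives a splitting
of $\bigoplus_{r,d}\Div^dV\to\calO_Y$. On the frame bundle $Y'$ of $V$, the
source of this map is free on the divided monomials in the tautological
basis. Their images are the coefficients in Lemma \ref{affine}, for the maps
$v_j$ given by that basis. So $Y'$ is an affine scheme and $Y=[Y'/\GL_k]$.
Apply power reductivity to the graded surjection
$\Sym(M_Y)\to\calO_Y[\tau]$. Some $\tau^n$ lifts to a global section, and
the component of degree $n$ is the required splitting.
\end{proof}

Choose a tower $(P_j)$ on $P_0$, and take $j$ so large that the transition
map $P_j\to P_0$ comes from a section of $P_0\otimes P_j^\vee$. Regard the
composite $\pi_j:P_j\to\calO_X$ as a section of $P_j^\vee$. Then $\pi_0$
splits over
$$B=\Sym(P_j^\vee)/(\pi_j-1)=\colim_m\Sym^m(P_j^\vee).$$
Given an epimorphism $M\to\calO_X$, Lemma \ref{adequate} yields, for some
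$m,n\ge1$, a section of $\Sym^nM\otimes\Sym^m(P_j^\vee)$ lifting $\pi_j^m$.
It defines a map $\TS^mP_j\to\Sym^nM$ over $\calO_X$. Together with Lemma
\ref{coords}(3), this shows that (G) holds for $E\oplus P_j$, the
epimorphism $(0,\pi_j)$, and any nuclear epimorphism provided by Lemma
\ref{enough}. The proof of Theorem \ref{main} is complete.

\section{The Proof of Theorem \ref{zero}}

In characteristic zero $\TS^dE=\Sym^dE$ is a summand of $E^{\otimes d}$, and
for any $M\to\one$ there is a map $\Sym^nM\to M$ over $\one$. So (G) implies
(c) and (d), and the necessity of (a)--(d) follows from Theorem \ref{main}.

Assume (a)--(d). We use the standard decomposition rules for the Schur
functors $S_\lambda$ \cite[\S1]{D2}. They show that $\Lambda^{r+1}M=0$
implies $S_\lambda M=0$ whenever $\lambda$ has more than $r$ rows. They also
show that the objects killed by some exterior power are closed under finite
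sums, tensor products and quotients. By (c), each finitely presented $M$ is
a quotient of a finite sum of powers of $E$. Hence (R) holds, and
$\Lambda^{r+1}M=0$ for some $r\geq1$.

If $m\ge rn$, every irreducible representation of $\Sigma_m$ which occurs in
$M^{\otimes m}$ has first row of length at least $n$. It is therefore
spanned by the translates of its $\Sigma_n$-invariants. This proves (P). If
$\Lambda^{r+1}E=0$, each nonzero $S_\lambda E$ is a summand of a symmetric
power of $E^{\oplus r}$. So (c) and (d) give (G) for $E^{\oplus r}$.

For (N) we use the multilinear Cayley--Hamilton identity of Procesi and
Razmyslov (see \cite{Pr}), working in $\Mod_B(\calC)$. Suppose $JL=L$, and
choose a nuclear epimorphism $f:M'\to L$ with $\Lambda^{r+1}M'=0$. Since
$J\otimes M'\to L$ is an epimorphism, we may arrange that the witness
$c:P\to L\otimes W$ lifts to $J\otimes M'\otimes W$. Write
$\varpi:P\to B$ for the accompanying epimorphism. Each $p$ in $P$ now gives
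a tensor in $M'\otimes W$, with associated endomorphism $\epsilon_p$ of
$M'$, and $f\epsilon_p=\varpi(p)f$.

On $P^{\otimes r}\otimes M'$, form these $r$ tensors, permute the $r+1$
copies of $M'$ by $\sigma\in\Sigma_{r+1}$, contract the first $r$ with the
copies of $W$, and apply $f$ to the last. The result is
$t_\sigma\otimes f$ for a map $t_\sigma:P^{\otimes r}\to B$. The cycle
through the last position contributes a product of values of $\varpi$, and
every other cycle contributes a trace lying in $J$. Since
$\Lambda^{r+1}M'=0$, the map $\sum\mathrm{sgn}(\sigma)t_\sigma$ takes values
in $\Ann L$. Modulo $J$ it is $(-1)^rr!\,\varpi^{\otimes r}$, an
epimorphism. So $J+\Ann L=B$, and Theorem \ref{main} applies.

\section{The Proof of Theorem \ref{gaga}}

As in \cite[\S4]{L}, we identify $\Hom(S^{\an},X^{\an})$ with
$\Hom_\C(S^{\an},X)$. The stack $S$ has two properties:
\begin{enumerate}
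\item[(i)] $\Hom(L,\calO_S)=\Hom(L^{\an},\calO_{S^{\an}})$ for all
$L\in\QC_S$;
\item[(ii)] the dual of any coherent sheaf on $S^{\an}$ is algebraic.
\end{enumerate}
For (i) we may take $L$ coherent and extend it to $\overline S$. Regular and
holomorphic functions extend uniquely across $Z$ by normality, so (i)
follows from GAGA for the proper stack $\overline S$ \cite{PY}. For (ii) we
use the theorem of \cite{Siu,FG}: if $j$ is the inclusion of the complement
of an analytic subset of codimension at least three in a normal complex
space, then $j_*$ takes reflexive coherent sheaves to coherent sheaves. A
dual is reflexive near $Z$, so its direct image on $\overline S{}^{\an}$ is
coherent, and hence algebraic.

The isomorphisms between two maps $S\to X$ are the sections of a
quasi-affine morphism to $S$. By (i), any analytic section of an affine
morphism to $S$ is uniquely algebraic. Whether it lands in a given open
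substack can be tested on closed points. So $\phi$ is fully faithful in both
cases of the theorem. It remains to algebraize a given $f:S^{\an}\to X$.

\begin{proof}[The case where $X$ is geometric]
Let $h:S^{\an}\to X\times_\C S$ be the graph of $f$. Apply the right adjoint
of $h^*$ to $\calO_{S^{\an}}$ to obtain a quasi-coherent algebra $\calA$ on
$X\times_\C S$. The counit lifts $h$ to $Y=\Spec\calA$. It is enough to show
that $Y\to S$ is an isomorphism, for $f$ is then induced by $S\simeq Y\to X$.

By (i), the direct image of $\calA$ on $S$ is $\calO_S$. Let $V\to S$ be
\'etale with $V$ affine. Then $Y\times_SV=\Spec_XB$ for an algebra $B$ with
$\Gamma(B)=\calO(V)$, and we must show that $B$ is affine.

Take $E$, $N$ and $g_r$ from Lemma \ref{coords}; here $N$ is coherent. By
(ii) there is a coherent sheaf $\calN$ on $S$ with
$\calN^{\an}\simeq(f^*N)^\vee$. The evaluation pairing is adjoint to a map
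$N\boxtimes\calN\to\calA$. So generators $v_1,\dots,v_n$ of $\calN(V)$
define maps $N\to B$. The coefficients of the $g_r(\sum a_jv_j)$ are regular
functions on $V$, and their values may be computed on $V^{\an}$. Let $s$ be
a closed point of $V$, and put $x=f(s)$. There is a natural map
$f^*E\to(f^*N)^\vee$, so the span of the $v_j(s)$ in the dual space of
$N(x)$ contains the image of $E(x)$. By Lemma \ref{coords}(2), some
coefficient is nonzero at $s$. The coefficients therefore generate the unit
ideal, and Lemma \ref{affine} shows that $B$ is affine.
\end{proof}

\begin{proof}[The case where $S$ is normal and $X$ has quasi-affine diagonal]
We may suppose $S$ connected, so that $S^{\an}$ is irreducible. A smooth
affine atlas $p:U\to X$ is quasi-affine of finite type. So
$U\to\Spec_X\Sym N$ is an immersion for some coherent
$N\subseteq p_*\calO_U$. Choose $\calN$ with
$\calN^{\an}\simeq(f^*N)^\vee$. The graph of $f$ lifts to a map $h$ into
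$\Spec_{X\times S}\Sym(N\boxtimes\calN)$.

The map $\Aut(h(s))\to\Aut(s)$ is injective at each point $s$. Indeed, an
element of its kernel is an automorphism of $x=f(s)$ which fixes the image
of $\calN(s)$ in the dual space of $N(x)$. Since $f$ lifts locally to $U$,
this image contains a point of the fiber $U_x$, on which $\Aut(x)$ acts
freely.

Let $Y$ be the normalization of the Zariski closure of the image of $h$. It
is irreducible, and $h$ lifts to $Y$ because $S^{\an}$ is normal. By the
previous paragraph, we may replace $Y$ by its Deligne--Mumford locus.
Rational functions on $Y$ pull back injectively to meromorphic functions on
$S^{\an}$. These extend to $\overline S{}^{\an}$ by Levi's theorem, and so
are rational. Thus $\dim Y\le\dim S$. In \'etale charts, $h$ is a section of
$Y^{\an}\to S^{\an}$, hence a local embedding. Since $Y$ is normal, $h$ is a
local isomorphism. Shrinking $Y$ again, we may suppose it \'etale over $S$.

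Pull back to an \'etale affine chart of $S$, and stratify the chart so that
$Y$ is proper over each stratum. Over a stratum, the image of $h$ is a union
of connected components. So the image of $h$ is constructible. It is
analytically open, and therefore Zariski open. This open substack has
trivial stabilizers and is \'etale and bijective over the chart, so it maps
isomorphically to the chart. The image of $h$ is thus an open substack of
$Y$ isomorphic to $S$, and its projection to $X$ algebraizes $f$.
\end{proof}

\begin{remark}\label{sharp}
Take $X=B\mathbf G_a$, so that $\phi$ induces
$H^1(S,\calO)\to H^1(S^{\an},\calO)$ on isomorphism classes. If $S$ is the
complement of a point in $\bbP^2$, the source has basis $x^{-i}y^{-j}$ for
$i,j\ge1$. The target also contains $\exp(1/xy)-1$. So codimension two is
not enough.

Next let $\overline S$ be two copies of $\bbP^3$ glued along a line $\ell$,
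and let $Z$ be a point of $\ell$. In both categories
$H^1(S,\calO)=\calO(\ell-Z)/\C$, and the comparison map is not surjective.
So some hypothesis on the singularities along $Z$ is needed.
\end{remark}

\begin{remark}
Some hypothesis on $X$ is needed even when $Z=\emptyset$, as the classifying
stack of an abelian variety shows \cite{L}. We do not know whether Theorem
\ref{gaga} holds for every $X$ with affine stabilizers when
$Z\neq\emptyset$.
\end{remark}

\end{document}
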